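\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\FF{\mathbb F}
\def\RP{\mathbb{RP}}
\def\CP{\mathbb{CP}}
\def\HH{\mathcal H}
\def\KK{\mathcal K}
\def\fa{\mathfrak a}
\def\pt{\mathrm{pt}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Exact cohomology sequences]{Exact cohomology sequences\\
  for torus actions with arbitrary isotropy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Franz and Puppe showed that a torus action with connected isotropy groups
  is equivariantly formal over the integers if and only if its
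  Atiyah--Bredon sequence is exact. We extend this to all finite
  $T$-CW~complexes. The sequence is formed in a refinement of integral Borel
  cohomology, and it is exact if and only if the fixed point set of every
  finite $p$-subgroup is equivariantly formal at~$p$. Both modifications are
  needed. For complex cobordism the same criterion holds without refinement.
  For connected isotropy groups we extend the original theorem to all
  complex oriented cohomology theories.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Throughout, $T$ is a compact torus of dimension~$n$, and all $T$-spaces are
finite $T$-CW complexes. The orbits of dimension at most~$i$ in a
$T$-space~$X$ form a subcomplex~$X_i$. For a cohomology theory~$E$ and a
closed subgroup~$K\subset T$, we write $E_K^*(X)$ for the $E$-cohomology of
the Borel construction $X_K=(ET\times X)/K$. The letter~$H$ stands for
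singular cohomology with integer coefficients. The filtration of~$X$ by
the~$X_i$ gives the \emph{Atiyah--Bredon sequence}
\begin{equation}\label{AB}
  0\to E_T^*(X)\to E_T^*(X_0)\to E_T^{*+1}(X_1,X_0)\to\cdots
  \to E_T^{*+n}(X_n,X_{n-1})\to0.
\end{equation}

We call $X$ \emph{$E$-formal} if the map $E_T^*(X)\to E^*(X)$ is surjective,
and \emph{$E$-formal at the prime~$p$} if it is so after tensoring
with~$\ZZ_{(p)}$. Franz and Puppe~\cite[Theorem~1.1]{FP07} proved that $X$ is
$H$-formal if \eqref{AB} is exact for~$E=H$, and that the converse holds if
all isotropy groups are connected. Our aim is to remove this assumption.
Two changes are needed for that.

The first one concerns formality. We call $X$ \emph{hereditarily $E$-formal}
if, for every prime~$p$ and every finite $p$-subgroup~$K\subset T$ (including
$K=1$), the $T/K$-space~$X^K$ is $E$-formal at~$p$.

The second one concerns the equivariant theory. Let $MU$ be complex
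cobordism, with $MU^*=\ZZ[a_1,a_2,\ldots]$ and $\deg a_i=-2i$. We consider the
$MU$-modules $H(m)=MU/(a_1,\ldots,a_m)$ of \cite[Chapter~V]{EKMM} and set
$$
  \HH_K^*(X)=\varinjlim_m H(m)_K^*(X).
$$
This is a module over $R=MU^*(BT)$. For~$K=1$ it is just $H^*(X)$. Hence
$\HH$ is another equivariant extension of integral cohomology, and it maps
naturally to the usual one.

\begin{theorem}\label{main}
  For any $T$-space~$X$ the following are equivalent:
  \begin{enumerate}
  \item[(i)] $X$ is hereditarily $H$-formal.
  \item[(ii)] $\HH_T^*(X)\to\HH_K^*(X)$ is surjective for all closed
    subgroups~$K\subset T$.
  \item[(iii)] $\Tor_j^R(\HH_T^*(X),MU^*(BK))=0$ for all closed~$K\subset T$
    and all~$j>0$.
  \item[(iv)] $\Tor_1^R(\HH_T^*(X),MU^*(BK))=0$ for all closed~$K\subset T$.
  \item[(v)] The Atiyah--Bredon sequence of~$X$ is exact for~$\HH$.
  \end{enumerate}
  If these conditions hold, then
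  \begin{equation}\label{formula}
    H_T^*(X)\cong H^*(BT)\otimes_R
    \ker\bigl(\HH_T^*(X_0)\to\HH_T^{*+1}(X_1,X_0)\bigr).
  \end{equation}
  They are consequences of the following condition:
  \begin{enumerate}
  \item[(vi)] The Atiyah--Bredon sequence of~$X$ is exact for~$H$.
  \end{enumerate}
  All this remains true with $H(m)$ in place of~$\HH$ if $2m\ge\dim X$.
\end{theorem}

Nothing is assumed about the isotropy groups or about torsion in~$H^*(X)$.
If the isotropy groups are connected, then $H$-formality implies~(vi)
by~\cite{FP07}, so that all six conditions are equivalent to it.
Condition~(i) also reduces to $H$-formality if $H^*(X)$ is torsion-free, and
it holds for all compact Hamiltonian $T$-manifolds, see
Section~\ref{hamiltonian}. Note that $\hbox{(vi)}\Rightarrow\hbox{(i)}$
strengthens the implication that Franz and Puppe obtained for arbitrary
isotropy groups.

Neither change can be avoided. No equivariant extension of~$H$ with Gysin
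sequences has an exact Atiyah--Bredon sequence for all $H$-formal spaces
(Example~\ref{ex-rp2}), and (i) does not imply~(vi)
(Examples \ref{ex-spheres}~and~\ref{ex-torsion}). In particular, we do not
characterise condition~(vi) for disconnected isotropy groups.

For cobordism itself the second change is unnecessary. An $MU$-module in the
sense of~\cite{EKMM} is called \emph{finite} if it is built from finitely many
cells. Examples are $MU$, $MU/p$ and~$H(m)$.

\begin{theorem}\label{finite}
  Let $E$ be a finite $MU$-module and $X$ any $T$-space. Then conditions
  {\rm(i)--(v)}, with $E$ in place of both $H$ and~$\HH$, are equivalent.
\end{theorem}

For connected isotropy groups no change is needed, and the theory may be
almost arbitrary. The case~$E=H$ of the next result is the theorem of Franz
and Puppe.

\begin{theorem}\label{connected}
  Let $E$ be a module spectrum over~$MU$ up to homotopy, for instance a
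  complex oriented theory. For any $T$-space~$X$ the following are equivalent:
  \begin{enumerate}
  \item[(a)] $X$ is $E$-formal.
  \item[(b)] The spectral sequence $H^*(BT;E^*(X))\Rightarrow E_T^*(X)$
    degenerates at the second page.
  \item[(c)] $\Tor_j^R(E_T^*(X),MU^*)=0$ for all~$j>0$.
  \item[(d)] $\Tor_1^R(E_T^*(X),MU^*)=0$.
  \end{enumerate}
  They hold if \eqref{AB} is exact. The converse is true if all isotropy
  groups are connected.
\end{theorem}

This fails for every multiplicative theory that is not complex orientable
(Example~\ref{ex-orientable}).

\medskip

The sequence~\eqref{AB} is due to Atiyah~\cite[Lecture~7]{Atiyah} in
equivariant $K$-theory and to Bredon~\cite{Bredon} in rational cohomology,
in both cases for free modules. Over the integers it is exact if $H_T^*(X)$ is
free and all isotropy groups have cyclic component groups~\cite{FP11}. Over
fields, Allday--Franz--Puppe \cite{AFP14},~\cite{AFP21} characterised partial
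exactness by means of syzygies. The depth argument in
Section~\ref{restriction} is a variant of the arguments in these papers.

Two more recent papers are close to ours. Zoller~\cite{Zoller} computes
$H_T^*(X)$ recursively from~$X_1$ for arbitrary isotropy groups. He assumes
that $H_T^*(X)$ is free and that, for every~$k$, the fixed point set of the
$k$-torsion subgroup of~$T$ has torsion-free cohomology. The idea of an
induction over the $T/K$-spaces~$X^K$ appears there.
Formula~\eqref{formula} holds under weaker assumptions, see
Proposition~\ref{torsion-free}. Bai--Pomerleano~\cite{BP} prove that
Hamiltonian $T$-manifolds are formal in all complex oriented theories, and
they obtain exactness at the first two terms for Hamiltonian GKM manifolds in
Morava $K$-theory, with no condition on the components of the isotropy groups.

Our basic tool, the regularity of Euler classes in cobordism, goes back to
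Landweber~\cite{Landweber70} and is central to Hausmann's work on global group
laws~\cite{Hausmann}. Approximating integral cohomology by complex oriented
theories is also a known device, see for instance~\cite{AMS}. The main new
step is Proposition~\ref{core}. It says that exactness already follows if the
cohomology classes of the~$X^K$ extend over a finite part of the Borel
construction, whose size does not depend on the theory.

\begin{remark}
  Proposition~\ref{partial} also characterises exactness at the first
  $j$~terms, for~$\HH$ and all finite $MU$-modules, with arbitrary isotropy
  groups. For rational cohomology such a criterion is part
  of~\cite[Theorem~5.7]{AFP14}.
\end{remark}

\section{Some commutative algebra}

\noindent
We work with graded modules and homogeneous elements over an evenly graded
commutative ring. The ring need not be noetherian, and the modules need not be
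finitely generated.

A sequence $x_1,\ldots,x_c$ is \emph{regular} on~$M$ if each~$x_l$ acts
injectively on the quotient $M/(x_1,\ldots,x_{l-1})M$. This property persists
if the~$x_l$ are replaced by powers \cite[Theorem~16.1]{Matsumura}. If
$x_1,\ldots,x_{l-1}$ is regular, then the Koszul homology
$H_1(x_1,\ldots,x_l;M)$ is the kernel of~$x_l$ on that quotient. Therefore
\begin{equation}\label{koszul}
  x_1,\ldots,x_c\hbox{ is regular on }M
  \quad\Longleftrightarrow\quad
  H_1(x_1,\ldots,x_l;M)=0\hbox{ for all }l\le c.
\end{equation}

For $I=(x_1,\ldots,x_c)$, let $\depth_IM$ be the least~$j$ such that
$H_{c-j}(x_1,\ldots,x_c;M)\ne0$, or~$\infty$ if there is none. We use the
following facts from \cite[Section~9.1]{BH}. The depth does not depend on the
generators of~$I$. It is positive if and only if $I$ annihilates no non-zero
element of~$M$. It is at least~$j$ if $I$ contains a sequence of length~$j$
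that is regular on~$M$.

\begin{lemma}\label{depth}
  Let $0\to M_i\to A_i\to M_{i+1}\to0$ be exact for~$0\le i<j$, and assume
  $\depth_IA_i\ge c-i$ for these~$i$.
  \begin{enumerate}
  \item If $c\le j$, then $\depth_IM_0\ge c$.
  \item If $\depth_IM_0\ge c>j$, then $I$ annihilates no non-zero element
    of~$M_j$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By the long exact sequence in Koszul homology, $\depth_IM_i\ge c-i$ is
  equivalent to $\depth_IM_{i+1}\ge c-i-1$ for~$i<j$. In the first case we
  descend from~$i=c$, and in the second we ascend from~$i=0$.
\end{proof}

We call $M$ \emph{$x$-complete} if both $\varprojlim$ and $\varprojlim^1$
vanish for the tower $\cdots\to M\to M$ given by multiplication by~$x$. This
is the usual notion of derived completeness, and the next lemma is standard.

\begin{lemma}\label{nakayama}
  Kernels, images and cokernels of maps between $x$-complete modules are
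  $x$-complete. An $x$-complete module~$D$ with $D=xD$ is zero.
\end{lemma}

\begin{proof}
  For the image, $\varprojlim$ vanishes because it is a submodule of the
  target, and $\varprojlim^1$ because it is a quotient of the source. The
  six-term sequences then settle kernel and cokernel. If $D=xD$, then the
  limit of the tower maps onto~$D$.
\end{proof}

\section{Cobordism as ground ring}

\noindent
A character~$\chi$ of~$T$ has an Euler class $e(\chi)\in R^2$. One has
$R=MU^*[[t_1,\ldots,t_n]]$, where the~$t_l$ are the Euler classes of a basis
of characters. Power series are understood in the graded sense, and $D[[t]]$
is short for $D[[t_1,\ldots,t_n]]$. We write $[q](x)$ for the $q$-series of
the formal group law of~$MU$, and we set $\fa=(a_1,a_2,\ldots)\subset MU^*$.

For a closed subgroup~$K$, let $I_K\subset R$ be the ideal generated by the
Euler classes of the characters that are trivial on~$K$. Because of the formal
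group law, any generating set of such characters suffices. In particular,
$I_K+I_L=I_{K\cap L}$.

A finitely presented $MU^*$-module has the form $D=D_0\otimes_BMU^*$, where
$D_0$ is finitely generated over $B=\ZZ[a_1,\ldots,a_s]$ and $s$ may be taken
as large as we like. By the graded Nakayama lemma, $D\otimes\ZZ_{(p)}$ vanishes
if and only if $D=(p,\fa)D$. We also recall from Lazard's theorem
\cite[Part~II, \S7]{Adams} that the coefficient of~$x^{p^k}$ in~$[p](x)$
is~$\pm a_{p^k-1}$ modulo~$p$ and decomposables. The first of the following
lemmas is essentially Landweber's~\cite{Landweber70}.

\begin{lemma}\label{landweber}
  If $D$ is finitely presented and $q\ne0$, then $[q](x)$ acts injectively
  on~$D[[x]]$.
\end{lemma}

\begin{proof}
  A prime filtration of~$D_0$ reduces the claim to the case where $D$ is a
  domain $(B/\mathfrak q)[a_{s+1},a_{s+2},\ldots]$. We then need $[q](x)\ne0$
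  over~$D$. This is clear if $q\ne0$ in~$D$. In characteristic~$p$, the
  coefficient of~$x^{p^k}$ in~$[p](x)$ is non-zero for $p^k-1>s$. So $[q](x)$
  is a composition of non-zero series without constant term, hence non-zero.
\end{proof}

Let $K$ be a finite $p$-subgroup of~$T$. In the next lemma we choose the basis
of characters such that $I_K$ is generated by
$[p^{\nu_1}](t_1)$,~\ldots,~$[p^{\nu_n}](t_n)$, with
$K=\ZZ/p^{\nu_1}\times\cdots\times\ZZ/p^{\nu_n}$.

\begin{lemma}\label{nonvanishing}
  Let $e$ be a product of Euler classes of characters that are non-trivial
  on~$K$. Let $D$ be finitely presented and $y\in D$. If $ey\in I_KD[[t]]$,
  then $y\in(p,\fa)D$.
\end{lemma}

\begin{proof}
  We may assume $y\in D_0$. Let $c$ be the number of factors of~$e$, and
  choose $k$ such that $p^k>\max(c,s+1)$. Let $\theta\colon MU^*\to\FF_p$ be
  the ungraded ring map sending $a_{p^k-1}$ to~$1$ and all other~$a_i$ to~$0$.
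  If $y\notin(p,\fa)D$, there is a $B$-linear map $\phi\colon D_0\to\FF_p$
  with $\phi(y)=1$. Applying $\phi\otimes\theta$ to all coefficients, we find
  that $\theta(e)$ lies in the ideal of~$\FF_p[[t]]$ generated
  by~$\theta(I_K)$.

  Give $t_l$ the weight~$p^{-k\nu_l}$, and let $w(f)$ be the least weight of a
  monomial in $f\in\FF_p[[t]]$. If $p^v$ is the exact power of~$p$
  dividing~$q$, then $\theta([q](x))$ has order~$p^{kv}$. Hence $w\ge1$ on our
  ideal. Now let $\chi$ be non-trivial on~$K$. Then some coordinate~$q_l$
  of~$\chi$ is not divisible by~$p^{\nu_l}$, and setting the other variables
  to zero turns $e(\chi)$ into~$[q_l](t_l)$. Thus
  $w(\theta(e(\chi)))\le p^{-k}$. Since $w$ is additive on products, we get
  $w(\theta(e))\le cp^{-k}<1$, a contradiction.
\end{proof}

We now turn to topology, with $E$ as in Theorem~\ref{connected}. Products of
$T$-spaces and restrictions to subgroups are finite complexes up to
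equivariant homotopy, and we treat them as such. For any CW~complex~$Y$ one
has $E^*(Y\times BS^1)=E^*(Y)[[x]]$. If $E$ and $Y$ are finite, then $E^*(Y)$
is finitely presented because $MU^*$ is coherent.

Every module $E_K^*(X,X')$ is $e(\chi)$-complete. Indeed, the Thom isomorphism
identifies the tower in question with the cohomology of the Thom spaces of the
multiples of~$\chi$. Their union is contractible, and the Milnor sequence
gives the claim. If $E$ is finite, then $E_K^*(X,X')$ is also $a_i$-complete,
as the homotopy limit of the increasingly connected spectra~$\Sigma^{2ik}E$ is
trivial.

The next lemma combines the Atiyah--Segal theorem with a known relation
between $K$-theory and cobordism, cf.~\cite{Landweber72}.

\begin{lemma}\label{phantom}
  Let $E$ be finite, and let $Y$ be a CW~model for~$X_K$ with finite
  skeletons~$Y^s$. Then a class in~$E^*(Y)$ that vanishes on all~$Y^s$ is zero.
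\end{lemma}

\begin{proof}
  We first show that every $\beta\in H^*(Y)$ has a non-zero multiple coming
  from $MU^*(Y)$. After suspending $Y_+$ once or twice, we may assume that
  $\beta$ has degree~$2k>0$. The complex $K$-groups of the~$Y^s$ satisfy the
  Mittag-Leffler condition by the completion theorem~\cite[Theorem~2.1]{AS}.
  On each skeleton, some non-zero multiple of~$\beta$ is a Chern character.
  Hence there is a virtual bundle~$\xi$ on~$Y$ whose Chern character
  is~$N\beta$ plus terms of higher degree, with~$N\ne0$. Its $k$-th Chern
  class in cobordism maps to $\pm(k-1)!\,N\beta$ modulo torsion, which proves
  our assertion.

  By linearity, the permanent cycles of the Atiyah--Hirzebruch spectral
  sequence for~$E^*(Y)$ have finite index in each of the finitely generated
  groups $H^s(Y;E^j(\pt))$. So only finitely many non-zero differentials start
  at each position. This implies strong convergence
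  \cite[Theorems 7.1~and~12.4]{Boardman}; in particular, the skeleton
  filtration is Hausdorff.
\end{proof}

From now on $h$ denotes either the Borel theory of~$E$, or its localisation
at a multiplicative subset of~$R^0$, or~$\HH$. We call $h$ \emph{good} if $E$
is finite or $h=\HH$. A closed subgroup is \emph{admissible} if it is
connected or if $h$ is good.

Let $\chi_1,\ldots,\chi_c$ be linearly independent characters. We write
$x_l=e(\chi_l)$ and $T_l=\ker\chi_1\cap\cdots\cap\ker\chi_l$, with $T_0=T$.
Every closed subgroup~$K$ of codimension~$c$ arises as~$T_c$, by taking a
basis of the characters of~$T/K$. If $K$ is admissible, then so are all~$T_l$.
Since $T_{l-1}/T_l$ is a circle, there is a Gysin sequence
\begin{equation}\label{gysin}
  \cdots\to h_{T_{l-1}}^{*-2}(X)\xrightarrow{\;x_l\;}h_{T_{l-1}}^*(X)
  \to h_{T_l}^*(X)\to h_{T_{l-1}}^{*-1}(X)\to\cdots.
\end{equation}
Induction on~$l$ gives the following.

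\begin{lemma}\label{regular}
  The sequence $x_1,\ldots,x_c$ is regular on~$h_T^*(X)$ if and only if
  each~$x_l$ acts injectively on~$h_{T_{l-1}}^*(X)$, if and only if each map
  $h_T^*(X)\to h_{T_l}^*(X)$ is surjective. In this case
  $h_{T_l}^*(X)=h_T^*(X)/(x_1,\ldots,x_l)h_T^*(X)$.
\end{lemma}

Writing $D_l$ for the cokernel of $h_T^*(X)\to h_{T_l}^*(X)$, we also read off
from~\eqref{gysin} that
\begin{equation}\label{divisible}
  D_l=0\quad\Longrightarrow\quad D_{l-1}=x_lD_{l-1}.
\end{equation}

We need the Localisation Theorem in a quantitative form. The isotropy group of
an equivariant cell~$\sigma$ is denoted by~$T_\sigma$.

\begin{lemma}\label{localisation}
  Let $X'\subset X$ be a subcomplex and $Z$ a $T$-space. Then
  $h_T^*(X\times Z,X'\times Z)$ is annihilated by the product of
  the~$I_{T_\sigma}$, taken over all cells~$\sigma$ outside~$X'$.
\end{lemma}

\begin{proof}
  The ideal~$I_L$ annihilates $h_T^*(T/L\times Z)=h_L^*(Z)$. Now attach the
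  cells one at a time.
\end{proof}

\begin{proposition}\label{transversal}
  Let $L\subset T$ be a subtorus acting trivially on the pair~$(X,X')$. Then
  $x_1,\ldots,x_c$ is regular on~$h_T^*(X,X')$ in each of the following cases:
  \begin{enumerate}
  \item The restrictions of $\chi_1,\ldots,\chi_c$ to~$L$ are part of a basis
    of the characters of~$L$.
  \item These restrictions are linearly independent, and $h$ is good.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Localisations and direct limits are exact, so we may assume $h=E$. We may
  also assume $X'=\emptyset$ because $E_T^*(X,X')$ is a direct summand
  of~$E_T^*(X/X')$. We show that $x_l$ acts injectively on~$E_G^*(X)$
  for $G=T_{l-1}$.

  There is a circle $C\subset L\cap G$ on which $\chi_l$ has some
  weight~$q\ne0$. Choose a complement~$G'$ to~$C$ in~$G$. Then
  $E_G^*(X)=E_{G'}^*(X)[[x]]$. In the first case we can arrange $q=1$ and
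  $G'=T_l$, so that $x_l=x$.

  In the second case it suffices, by Lemma~\ref{phantom}, to prove injectivity
  on~$E^*(Y)[[x]]$ for each skeleton~$Y$ of~$X_{G'}$. The difference
  $x_l-[q](x)$ is a multiple of the Euler class of~$\chi_l|_{G'}$, which is
  nilpotent on~$Y$. An element annihilated by~$x_l$ is therefore annihilated
  by a power of~$[q](x)$, hence zero by Lemma~\ref{landweber}.
\end{proof}

For finite $E$ and~$Y$, the case~$L=T$ gives
\begin{equation}\label{trivial}
  E^*(Y\times BK)=E^*(Y)[[t]]\big/I_K\,E^*(Y)[[t]].
\end{equation}
It also shows that the Koszul complex of $x_1,\ldots,x_c$ resolves
$MU^*(BT_c)$ over~$R$, whence
\begin{equation}\label{tor}
  \Tor_j^R(M,MU^*(BT_c))=H_j(x_1,\ldots,x_c;M).
\end{equation}

We abbreviate $M_i(X)=h_T^{*+i}(X,X_{i-1})$ and
$A_i(X)=h_T^{*+i}(X_i,X_{i-1})$. Every cell of $X_i\setminus X_{i-1}$ is fixed
by exactly one subtorus~$L$ of codimension~$i$. So we have a finite
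decomposition
\begin{equation}\label{decomposition}
  A_i(X)=\bigoplus_LM_i(X^L),
\end{equation}
indexed by such subtori.

\begin{lemma}\label{depth-A}
  If $K$ is admissible of codimension~$c$, then $\depth_{I_K}A_i(X)\ge c-i$.
\end{lemma}

\begin{proof}
  Assume $c>i$, and let $L$ be as in~\eqref{decomposition}. Let $V$ be the
  image of the character group of~$T/K$ in that of~$L$. The quotient by~$V$ is
  the character group of~$K\cap L$, hence a quotient of that of~$K$. It has
  rank at most~$n-c$, and for connected~$K$ it is generated by $n-c$~elements.
  Since $\dim L=n-i$, the lattice~$V$ has rank at least~$c-i$. For
  connected~$K$, the elementary divisor theorem shows that $V$ contains
  $c-i$~members of a basis of the characters of~$L$. In either case
  Proposition~\ref{transversal} provides a sequence of length~$c-i$ in~$I_K$
  that is regular on~$M_i(X^L)$.
\end{proof}

\begin{lemma}\label{range}
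  Let $Y$ be a finite complex of dimension at most~$2m$. Then $a_{m+1}$ acts
  injectively on~$H(m)^*(Y)$, and $H(m)^*(Y)/\fa H(m)^*(Y)=H^*(Y)$.
\end{lemma}

\begin{proof}
  The Atiyah--Hirzebruch spectral sequence has the second page
  $H^*(Y)\otimes\ZZ[a_{m+1},a_{m+2},\ldots]$. The differentials vanish
  on~$H^*(Y)$ for degree reasons, hence everywhere by $MU^*$-linearity. Both
  claims follow by induction over the finite skeleton filtration.
\end{proof}

\section{Proofs of the theorems}

\subsection{Restriction to subgroups}\label{restriction}

Consider the long exact sequence
$$
  \cdots\to M_i(X)\xrightarrow{\;\alpha_i\;}A_i(X)
  \xrightarrow{\;\delta_i\;}M_{i+1}(X)\to M_i(X)\to\cdots.
$$
Here $\alpha_i$ is injective if and only if $\delta_i$ is surjective. The maps
in the Atiyah--Bredon sequence are $\alpha_0$ and the $\alpha_{i+1}\delta_i$.
So it is exact at the first $j$~terms if and only if
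$\alpha_0,\ldots,\alpha_{j-1}$ are injective, cf.~\cite[Lemma~4.1]{FP07}. We
then call $X$ \emph{$j$-exact} for~$h$. As $\alpha_n$ is the identity, an
$n$-exact space has an exact Atiyah--Bredon sequence.

\begin{proposition}\label{partial}
  If $X$ is $j$-exact for~$h$, then $h_T^*(X)\to h_K^*(X)$ is surjective for
  all admissible~$K$ of codimension at most~$j$. The converse holds if all
  isotropy groups are admissible, in particular if $h$ is good.
\end{proposition}

\begin{proof}
  Let $X$ be $j$-exact and $K=T_c$ admissible with~$c\le j$. By Lemmas
  \ref{depth-A} and~\ref{depth}\,(1), the depth of~$M_0$ with respect to
  $(x_1,\ldots,x_l)$ is at least~$l$ for all~$l\le c$. So $x_1,\ldots,x_c$ is
  regular by~\eqref{koszul}, and Lemma~\ref{regular} applies.

  Conversely, Lemma~\ref{regular} gives $\depth_{I_K}M_0\ge c$ for all
  admissible~$K$ of codimension~$c\le j$. Assume that $X$ is $i$-exact for
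  some~$i<j$. The isotropy group of each cell outside~$X_i$ lies in an
  admissible subgroup~$K$ of codimension~$i+1$. By Lemma~\ref{localisation}, a
  product of such ideals~$I_K$ annihilates~$M_{i+1}$, hence also
  $\ker\alpha_i\subset M_i$. By Lemma~\ref{depth}\,(2), none of the factors
  annihilates a non-zero element of~$M_i$. Thus $X$ is $(i+1)$-exact.
\end{proof}

Let $h$ be good. By Lemma~\ref{regular}, \eqref{koszul} and~\eqref{tor}, each
of the conditions (ii), (iii) and~(iv) says that the Euler classes of any
linearly independent characters form a regular sequence on~$h_T^*(X)$.
Together with Proposition~\ref{partial}, this shows that \emph{conditions
{\rm(ii)--(v)} are equivalent for every good theory}.

\begin{proof}[Proof of Theorem~\ref{connected}]
  Take any basis $\chi_1,\ldots,\chi_n$ of the characters of~$T$, and set
  $M=E_T^*(X)$. If $x_1,\ldots,x_n$ is regular on~$M$, then (a), (c) and~(d)
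  hold. Conversely, (a) means $D_n=0$. Then all~$D_l$ vanish
  by~\eqref{divisible} and Lemma~\ref{nakayama}, so the sequence is regular.
  If $H_1(x_1,\ldots,x_l;M)=0$, then $x_l$ acts surjectively on
  $H_1(x_1,\ldots,x_{l-1};M)$, which therefore vanishes by
  Lemma~\ref{nakayama}. So (d) implies regularity as well.

  Hence (a), (c) and~(d) are equivalent to each other and, the basis being
  arbitrary, to the surjectivity of $E_T^*(X)\to E_K^*(X)$ for all subtori~$K$.
  The assertions about~\eqref{AB} now follow from Proposition~\ref{partial}.

  Finally, (a) implies~(b) because the differentials are linear in the~$t_l$.
  For the converse, give $BT$ a cell structure with only even cells. If (b)
  holds, then every class on the part of~$X_T$ over a skeleton extends over
  the next skeleton, and the Milnor sequence gives~(a).
\end{proof}

\subsection{Proof of Theorem~\ref{finite}}

In this subsection $E$ is finite and $p$ is a prime. For a torus~$Q$ and a
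$Q$-space~$Y$, let $Y_Q^{(d)}$ be the part of~$Y_Q$ over the $d$-skeleton
of~$BQ$. We say that $Y$ is \emph{$d$-formal} (for $E$ and~$p$) if
$E^*(Y_Q^{(d)})\to E^*(Y)$ is surjective after tensoring with~$\ZZ_{(p)}$. By
cellular approximation, this is independent of the cell structure, and it is
preserved if the action is pulled back along a homomorphism of tori. A
$T$-space~$X$ is \emph{hereditarily $d$-formal} if the $T/K$-space~$X^K$ is
$d$-formal for all finite $p$-subgroups~$K$. A closed subgroup is
\emph{$p$-toral} if its component group is a $p$-group.

\begin{lemma}\label{inherit}
  If $X$ is hereditarily $d$-formal and $K$ is $p$-toral, then $X^K$ is
  hereditarily $d$-formal, both as a $T/K$-space and as a $T$-space.
\end{lemma}

\begin{proof}
  Let $K'$ be the $p^k$-torsion subgroup of~$K$. For large~$k$, the
  quotient~$K/K'$ is connected and $X^{K'}=X^K$. Then $T/K'\to T/K$ has a
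  homomorphic section, so $X^K$ is a $d$-formal $T/K$-space. The fixed point
  set in~$X^K$ of a finite $p$-subgroup of $T$ or~$T/K$ has the form~$X^L$
  with $L$ again $p$-toral, and the relevant quotient torus acts on it
  through~$T/L$. This proves both claims.
\end{proof}

Let $U_p\subset R^0$ be the multiplicative set of all series whose constant
term is an integer prime to~$p$.

\begin{proposition}\label{core}
  Let $X$ have at most $c$~equivariant cells, and assume that $X$ is
  hereditarily $d$-formal for some $d\ge2nc^c$. Then the Atiyah--Bredon
  sequence of~$X$ is exact for $h=U_p^{-1}E$. If the assumption holds for all
  primes, then it is exact for~$E$.
\end{proposition}

\begin{proof}
  The second claim follows from the first. Indeed, a class annihilated by an
  element of each~$U_p$ is annihilated by a series with constant term~$1$,
  which is a unit.

  We prove the first claim by induction on~$c$, the empty space being a
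  trivial case. Let $N$ be the largest $p$-toral subgroup acting trivially
  on~$X$. We may assume $N\ne T$. Let $\KK$ be the set of all subgroups~$K$
  containing~$N$ with index~$p$. They are $p$-toral, so that $X^K\ne X$. By
  Lemma~\ref{inherit} and induction, the $T$-spaces~$X^K$, $K\in\KK$, satisfy
  conditions (ii)--(v) for~$h$.

  Choose a basis $\chi_1,\ldots,\chi_r$ of the characters of~$T/N$. Set
  $I=I_N=(x_1,\ldots,x_r)$ and $b=c^c$. All ideals are now taken
  in~$U_p^{-1}R$.

  \smallskip
  \emph{Step~1. Let $X'\subset X$ be a subcomplex and $Z$ a $T$-space. If a
  class in $h_T^*(X\times Z,X'\times Z)$ vanishes on
  $(X^K\times Z,X'^K\times Z)$ for all~$K\in\KK$, then $I^b$ annihilates it.}

  Let $J_K$ be the product of the~$I_{T_\sigma}$ over all cells outside~$X^K$,
  and let $J$ be the sum of the~$J_K$. For each~$K\in\KK$ our class comes from
  the pair $(X\times Z,(X'\cup X^K)\times Z)$. By Lemma~\ref{localisation} it
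  is annihilated by~$J$. So it suffices to show $I^b\subset J$. This is the
  case $L=T$, $j=c$ of the following assertion: if $L\supset N$ is a closed
  subgroup with at most $j$~cells outside~$X^L$, then
  $$
    I^{c^j}\subset I_L+J.
  $$

  Suppose first that $L$ contains no member of~$\KK$. Then $L/N$ has finite
  order~$q$ prime to~$p$. The element $[q](x_l)\in I_L$ is the product
  of~$x_l$ with an element of~$U_p$, so $I\subset I_L$. This covers in
  particular the case~$j=0$. Now let $L$ contain some~$K\in\KK$, and let
  $\sigma$ be a cell outside~$X^K$. Then $\sigma$ is fixed by~$L\cap T_\sigma$,
  but not by~$L$. Induction on~$j$ gives
  $$
    I^{c^{j-1}}\subset I_{L\cap T_\sigma}+J=I_L+I_{T_\sigma}+J.
  $$
  Multiplying these inclusions for the at most $c$ cells~$\sigma$, we obtain
  $I^{c^j}\subset I_L+J_K+J=I_L+J$.

  \smallskip
  \emph{Step~2. The map $h_T^*(X)\to h_N^*(X)$ is surjective.}

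  Let $S_l$ be the unit sphere in the sum of $b+1$~copies of~$\chi_l$, and
  $C_l\subset S_l$ the unit circle in the first copy. Set
  $Z_l=S_{l+1}\times\cdots\times S_r$ for $0\le l\le r$. The orbit
  $T/N=C_1\times\cdots\times C_r$ maps to each~$Z_l$, which gives maps
  $$
    \rho_l\colon h_T^*(X\times Z_l)\to h_T^*(X\times T/N)=h_N^*(X).
  $$
  We show inductively that they are surjective. The case~$l=r$ is our claim.

  Since $N$ acts trivially, \eqref{trivial} shows that $E_N^*(X)$ is generated
  over~$R$ by the pull-backs of finitely many generators of~$E^*(X)$. The
  torus~$T/N$ acts freely on~$Z_0$ with quotient~$(\CP^b)^r$, of dimension at
  most~$d$. By Lemma~\ref{inherit}, $X$ is a $d$-formal $T/N$-space. So each
  generator, multiplied by an integer prime to~$p$, extends
  to~$E_{T/N}^*(X\times Z_0)$. Pulling back along $T\to T/N$, we see that
  $\rho_0$ is surjective.

  Now let $l\ge1$ and $W=X\times Z_l$. For~$K\in\KK$ the sequence
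  $x_r^{b+1},\ldots,x_{l+1}^{b+1},x_l$ is regular on~$h_T^*(X^K)$. By the Gysin
  sequences for $S_r$,~\ldots,~$S_{l+1}$, it follows that $x_l$ acts
  injectively on $h_T^*(X^K\times Z_l)$. Step~1 therefore shows that a class
  in~$h_T^*(W)$ annihilated by~$x_l^{b+1}$ is already annihilated by~$x_l^b$.

  Let $\beta\in h_T^*(W\times S_l)=h_T^*(X\times Z_{l-1})$, and let $\beta'$ be
  its restriction to~$W\times C_l$. Write $\partial\beta$
  and~$\partial'\beta'$ for their images in~$h_T^*(W)$ in the Gysin sequences
  for $S_l$ and~$C_l$. We have $x_l^{b+1}\partial\beta=0$ by exactness. The
  Thom class of $b+1$~copies of~$\chi_l$ restricts to $x_l^b$ times that of
  the first copy, so
  $$
    \partial'\beta'=x_l^b\,\partial\beta=0.
  $$
  Hence $\beta'$ comes from~$h_T^*(W)$, and $\rho_{l-1}(\beta)$ lies in the
  image of~$\rho_l$.

  \smallskip
  \emph{Step~3. The sequence $x_1,\ldots,x_r$ is regular on~$h_T^*(X)$.}

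  The element~$x_l$ acts injectively on $h_{T_{l-1}}^*(X^K)$ for
  all~$K\in\KK$. By Step~1 with $Z=T/T_{l-1}$, its kernel
  on~$h_{T_{l-1}}^*(X)$ is annihilated by~$I^b$. By~\eqref{gysin}, so is the
  cokernel of $h_{T_{l-1}}^*(X)\to h_{T_l}^*(X)$. Thus each~$D_l$ is
  annihilated by a power of~$I$. We have $D_r=0$ by Step~2, and
  \eqref{divisible} now forces all~$D_l$ to vanish. The claim follows from
  Lemma~\ref{regular}.

  \smallskip
  \emph{Step~4. All~$\alpha_i$ are injective.}

  This is clear for~$i\ge r$ since $X_r=X$. Let $i<r$, and assume that $X$ is
  $i$-exact. An element of~$\ker\alpha_i$ restricts to zero in~$M_i(X^K)$ for
  all~$K\in\KK$, so it is annihilated by~$I^b$. By Step~3 we have
  $\depth_IM_0\ge r>i$. Lemmas \ref{depth-A} and~\ref{depth}\,(2) show that
  the element is zero.
\end{proof}

This proves $\hbox{(i)}\Rightarrow\hbox{(v)}$. For the converse we have to
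pass from~$T$ to~$T/K$.

\begin{lemma}\label{quotient}
  Let $K$ be a finite $p$-subgroup, $Q=T/K$ and $Y$ a $Q$-space. Let $e$ be as
  in Lemma~\ref{nonvanishing} and $y\in E^*(Y)$. If $ey\in E^*(Y\times BK)$
  comes from~$E_T^*(Y)$, then for every~$d$ the class~$y$ lies in the image
  of~$E^*(Y_Q^{(d)})$ modulo $(p,\fa)E^*(Y)$.
\end{lemma}

\begin{proof}
  Let $P\subset EQ$ be the preimage of the $d$-skeleton of~$BQ$, which we take
  to be finite. Let $Q\times T$ act on~$Y\times P$ through the first factor,
  and embed $T$ into~$Q\times T$ as the graph of the projection. The graph and
  the trivially acting subtorus~$1\times T$ together generate~$Q\times T$. By
  Proposition~\ref{transversal}\,(2) and Lemma~\ref{regular}, the first of the
  maps
  $$
    E^*(Y_Q^{(d)})[[t]]=E_{Q\times T}^*(Y\times P)\longrightarrow
    E_T^*(Y\times P)\longrightarrow E^*(Y\times BK)
  $$
  is therefore surjective. The second one is restriction to~$K$ and to a point
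  of~$P$, and its image contains~$ey$. The composition is induced by
  $Y\times BK\to Y_Q^{(d)}\times BT$. Let $D$ be the cokernel of
  $E^*(Y_Q^{(d)})\to E^*(Y)$. By~\eqref{trivial}, the image of~$ey$
  in~$D[[t]]$ lies in~$I_KD[[t]]$, and Lemma~\ref{nonvanishing} applies.
\end{proof}

\noindent$\hbox{(ii)}\Rightarrow\hbox{(i)}$:
Let $K$ be a finite $p$-subgroup and $Y=X^K$. For each cell~$\sigma$
outside~$Y$, choose a character that is trivial on~$T_\sigma$, but not on~$K$.
Let $e$ be the product of their Euler classes. By Lemma~\ref{localisation}
with $Z=T/K$, it annihilates~$E_K^*(X,Y)$. For any $y\in E^*(Y)$, the
class~$ey$ thus extends to~$E_K^*(X)$, and by~(ii) to~$E_T^*(X)$.
Lemma~\ref{quotient} shows that $Y$ is a $d$-formal $T/K$-space for every~$d$.

Hence $X$ is hereditarily $d$-formal for every~$d$, and so is each
$T/K$-space~$X^K$ by Lemma~\ref{inherit}. We apply Propositions \ref{core}
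and~\ref{partial} to the latter space, with $U_p$ formed for~$T/K$. They show
that $E_{T/K}^*(X^K)\to E^*(X^K)$ becomes surjective after inverting~$U_p$.
Since $U_p$ acts on the target through the integers prime to~$p$, this is
condition~(i). Theorem~\ref{finite} is proved.

\subsection{Proof of Theorem~\ref{main}}

The theories $\HH$ and~$H(m)$ are good, so we already know that (ii)--(v) are
equivalent. We always assume $2m\ge\dim X$.

\medskip

\noindent$\hbox{(ii)}\Rightarrow\hbox{(i)}$:
Take $K$, $Y$ and~$e$ as in the preceding proof, and $Q=T/K$. By
Lemma~\ref{range}, a given class in~$H^*(Y)$ lifts to some $y\in H(m)^*(Y)$.
As before, $ey$ extends to~$H(m)_T^*(X)$; in the case of~$\HH$ we may have to
increase~$m$ for this. By Lemma~\ref{quotient}, the given class lies in the
image of~$H^*(Y_Q^{(d)})$ modulo~$p$. For $d>\dim Y$ this image is that
of~$H_Q^*(Y)$. As $H^*(Y)$ is finitely generated, $Y$ is $H$-formal at~$p$.

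\medskip

\noindent$\hbox{(i)}\Rightarrow\hbox{(v)}$:
It is enough to treat the theories~$H(m)$. Let $c$ be the number of cells
of~$X$ and $d=2nc^c$. If $2m\ge\dim X+d$, then Lemma~\ref{range} shows that
$X$ is hereditarily $d$-formal for~$H(m)$ and every prime. By
Lemma~\ref{inherit} and Proposition~\ref{core}, the following holds for
such~$m$:
\begin{equation}\label{all-L}
  \hbox{For every subtorus~$L$, the $T$-space~$X^L$ is $n$-exact for~$H(m)$.}
\end{equation}
We extend this to all $m\ge\frac12\dim X$ by downward induction. Set
$a=a_{m+1}$. We write $A_i$ and~$M_i$ for the modules of a space~$X^L$ in the
theory~$H(m)$, and $\bar A_i$ and~$\bar M_i$ for those in $H(m+1)=H(m)/a$.

We claim that $A_i\to\bar A_i$ is surjective for all $i$ and~$L$. This holds
for~$i=0$ because $a$ acts injectively on $A_0=H(m)^*(X^T)[[t]]$ by
Lemma~\ref{range}. Assume it for some~$i$. Since $\bar A_i\to\bar M_{i+1}$ is
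surjective, so is the composition
$$
  A_i\xrightarrow{\;\delta_i\;}M_{i+1}\longrightarrow\bar M_{i+1}.
$$
In particular the second map is surjective, for every~$L$.
By~\eqref{decomposition} this gives the claim for~$i+1$.

The kernel of the second map is~$aM_{i+1}$. Hence $a$ acts surjectively on the
cokernel of~$\delta_i$, which vanishes by Lemma~\ref{nakayama}. This
proves~\eqref{all-L}, and $L=1$ gives~(v).

\medskip

\noindent Formula~\eqref{formula}:
Set $M=H(m)_T^*(X)$. In view of~(v), it suffices to show that the map
$f\colon H^*(BT)\otimes_RM\to H_T^*(X)$ is bijective; the case of~$\HH$ follows
by taking the limit. We have $M/(t_1,\ldots,t_n)M=H(m)^*(X)$ by
Lemma~\ref{regular}. Lifts of finitely many generators of this quotient
generate~$M$, as one sees by applying Lemma~\ref{nakayama} once for
each~$t_l$. So the source of~$f$ is bounded below. By Lemma~\ref{range} and
the $H$-formality of~$X$, the map $\ZZ\otimes_{H^*(BT)}f$ is the identity
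of~$H^*(X)$. Moreover, $\Tor_1^{H^*(BT)}(H_T^*(X),\ZZ)=0$ by
Theorem~\ref{connected} and~\eqref{tor}. The graded Nakayama lemma now shows
that the cokernel and the kernel of~$f$ vanish.

\medskip

\noindent$\hbox{(vi)}\Rightarrow\hbox{(i)}$:
Here $h$ is ordinary cohomology with coefficients in~$\ZZ_{(p)}$. By
Theorem~\ref{connected}, it suffices to show that $n$-exactness passes from~$X$
to the $T/K$-space~$X^K$ for all finite $p$-subgroups~$K$.

Let $K$ have order~$p$, and set $Q=T/K$. We identify characters with their
first Chern classes. Choose a character~$t$ of~$T$ that is non-trivial on~$K$.
Then $pt$ descends to a character~$u$ of~$Q$, which is not divisible by~$p$.
Using~$t$ as second coordinate, we embed $T$ into~$Q\times S^1$ as the kernel
of~$u-pt$. Let $S\subset h^*(BQ)[t]$ be the multiplicative set generated by all
$\lambda+jt$, where $\lambda$ is a character of~$Q$ and $p\nmid j$. These
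forms restrict to the characters of~$T$ that are non-trivial on~$K$.

For a finitely generated graded $h^*(BQ)$-module~$P$, let $\kappa(P)$
and~$\gamma(P)$ be the kernel and the cokernel of~$u-pt$ on~$S^{-1}P[t]$. The
snake lemma links these two functors. If $P\ne0$, then $P$ maps onto~$\FF_p$,
so $\gamma(P)$ maps onto~$\FF_p[t,t^{-1}]$ and is non-zero.

We write $M_i'(X)$, $A_i'(X)$ and~$\alpha_i'$ for the objects belonging to the
$Q$-space~$X^K$. The Gysin sequence for $T\subset Q\times S^1$ and
Lemma~\ref{localisation} give natural injections
$$
  \gamma\bigl(h_Q^*(X^K,X'^K)\bigr)\hookrightarrow
  S^{-1}h_T^*(X^K,X'^K)=S^{-1}h_T^*(X,X').
$$
Therefore $\gamma(\alpha_i')$ is injective whenever $\alpha_i$ is.

We now prove the following by induction on~$i$, for all tori, all spaces and
all~$K$ of order~$p$ at once: \emph{if $X$ is $i$-exact, then so is the
$Q$-space~$X^K$, and $\kappa(A_i'(X))=0$.} This holds for~$i=0$ because $u$
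acts injectively on $A_0'(X)=h^*(X^T)\otimes h^*(BQ)$.

Assume it for~$i$, and let $X$ be $(i+1)$-exact. Then $\kappa$ vanishes on the
image of~$\alpha_i'$, so $\gamma(\ker\alpha_i')$ injects into~$\gamma(M_i')$.
As $\gamma(\alpha_i')$ is injective, we get $\gamma(\ker\alpha_i')=0$, hence
$\ker\alpha_i'=0$. Thus $X^K$ is $(i+1)$-exact. Moreover, the short exact
sequence $0\to M_i'\to A_i'\to M_{i+1}'\to0$ gives
\begin{equation}\label{kappa}
  \kappa(M_{i+1}'(X))=\ker\gamma(\alpha_i')=0.
\end{equation}

By iteration, $X^{K'}$ is an $(i+1)$-exact $T/K'$-space for every finite
$p$-subgroup~$K'$. Given a subtorus~$L$, choose such a $K'\subset L$ with
$X^{K'}=X^L$. Both $T$ and~$T/K'$ are products of~$T/L$ with a torus acting
trivially on~$X^L$. By the K\"unneth theorem, $X^L$ is therefore an
$(i+1)$-exact $T$-space, and \eqref{kappa} applies to it. Now
\eqref{decomposition} gives $\kappa(A_{i+1}'(X))=0$, which completes the
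induction. The case~$i=n$, iterated along a composition series of a finite
$p$-subgroup, is what we had to show. Theorem~\ref{main} is proved.

\section{Examples}

\subsection{Hamiltonian manifolds and free modules}\label{hamiltonian}

Every compact Hamiltonian $T$-manifold~$X$ is $H$-formal by a theorem of
Bai--Pomerleano \cite[Theorem~1.3]{BP}. The components of~$X^K$ are compact
Hamiltonian $T/K$-manifolds, so $X$ is hereditarily $H$-formal. Hence its
Atiyah--Bredon sequence is exact for~$\HH$. For connected isotropy groups, the
corresponding statement for~$H$ is in~\cite[Section~5.1]{FP07}.

\begin{proposition}\label{torsion-free}
  Let $H^*(X)$ be torsion-free. Then the Atiyah--Bredon sequence of~$X$ is
  exact for~$\HH$ if and only if $H_T^*(X)$ is free over~$H^*(BT)$.
\end{proposition}

\begin{proof}
  In this situation freeness is equivalent to $H$-formality, by the
  Leray--Hirsch theorem and Theorem~\ref{connected}. Assume that it holds, and
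  let $K$ be a finite $p$-subgroup. We compare Betti sums as in
  \cite[Lemma~3.1]{Zoller}. Smith theory \cite[Section~3.10]{AP} gives
  \begin{align*}
    \dim H^*(X;\FF_p)&\ge\dim H^*(X^K;\FF_p)\ge\dim H^*(X^K;\QQ)\\
    &\ge\dim H^*(X^T;\QQ)=\dim H^*(X;\QQ).
  \end{align*}
  The outer terms agree. So $H^*(X^K)$ has no $p$-torsion, and the Serre
  spectral sequence for the $T/K$-space~$X^K$ degenerates over~$\QQ$, hence
  over~$\ZZ_{(p)}$. Thus $X$ is hereditarily $H$-formal, and the claim follows
  from Theorem~\ref{main}.
\end{proof}

In particular, Theorem~\ref{main} applies to \cite[Example~5.3]{Zoller}, where
$H_T^*(X)$ is free but the recursion of that paper fails.

\subsection{Counterexamples}

The first example shows that formality has to be strengthened, whatever
equivariant theory one uses.

\begin{example}\label{ex-rp2}
  Let $T=S^1$ rotate $X=\RP^2$ about its only fixed point. This space is
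  $H$-formal \cite[Example~5.3]{FP07}. It is not hereditarily so, because the
  circle~$T/\{\pm1\}$ is a component of~$X^{\{\pm1\}}$. Let $k_T^*$ be any
  equivariant cohomology theory related to~$H^*$ by a Gysin sequence. If
  $k_T^*(X)\to k_T^*(X_0)$ were injective, then $k_T^*(X,X_0)$ would vanish
  since $X_0$ is a point. This would force $\tilde H^*(\RP^2)=0$.

  It does not help to count the orbits of type~$T/\{\pm1\}$ as part of~$X_0$.
  The sequence would then be exact for the space~$T/\{\pm1\}$, which is not
  $H$-formal.
\end{example}

The next two examples show that the theory has to be refined as well.

\begin{example}\label{ex-spheres}
  Let $T=(S^1)^2$ act on $X=S^2\times S^2$ through the squares of the two
  coordinates. Each~$X^K$ has cohomology only in even degrees, so (i) holds.
  Tolman and Weitsman \cite[Section~4]{TW} observed that (vi) fails. In
  cobordism, the summand of~\eqref{AB} belonging to~$S^2\wedge S^2$ is
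  $$
    0\to R\xrightarrow{\;e_1e_2\;}R\to R/(e_1)\oplus R/(e_2)
    \to R/(e_1,e_2)\to0,
  $$
  where $e_l=[2](t_l)$. It is exact because $e_1,e_2$ is a regular sequence.
  In ordinary cohomology these classes become $2t_1$ and~$2t_2$ and acquire a
  common factor.
\end{example}

\begin{example}\label{ex-torsion}
  In \cite[Example~5.2]{FP07} one finds an $H$-formal semifree $S^1$-space
  with fixed point set~$S^2$. Its reduced equivariant cohomology is, up to a
  shift, the ideal $(2,u)\subset\ZZ[u]$. Let $X$ be the same space with the
  action run at double speed. It is hereditarily $H$-formal. Its reduced
  equivariant cohomology arises by the substitution~$u=2t$, so it has two
  generators $g_1$,~$g_2$ over~$\ZZ[t]$ with the single relation
  $2tg_1=2g_2$. The class $tg_1-g_2$ has order~$2$ and must vanish on~$X^T$.
  Hence the sequence for~$H$ fails at the very first term. Formula
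  \eqref{formula} nevertheless recovers $H_T^*(X)$, including this class.
\end{example}

Finally, Theorem~\ref{connected} covers all multiplicative theories for which
it can hold.

\begin{example}\label{ex-orientable}
  Let $E$ be any multiplicative cohomology theory, and let $T=S^1$ rotate
  $X=S^2$ in the standard way. On either pole, the map
  $E_T^*(X_0)\to E_T^{*+1}(X,X_0)$ is up to sign the surjection
  $E^*(BT)\to E^*(\pt)$. So \eqref{AB} is exact. If $X$ is $E$-formal, then
  the generator of~$\tilde E^2(S^2)$ extends to
  $E_T^2(X,\pt)=\tilde E^2(\CP^\infty)$. Such an extension is a complex
  orientation of~$E$.
\end{example}

\end{document}
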